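\documentclass[11pt,a4paper]{article}

\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sW}{\mathscr{W}}

\begin{document}

\title{A counterexample to the Mubayi--Verstra\"ete conjecture\\ on the hypergraph bipartite Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K^{(3)}_{s,t}$ be the $3$-uniform hypergraph obtained by joining each of $s$ vertices to each of $t$ disjoint pairs of further vertices, and let $\ex(n,K^{(3)}_{s,t})$ be the largest number of triples on $n$ vertices that contain no copy of it. In 2004 Mubayi and Verstra\"ete conjectured that $\ex(n,K^{(3)}_{s,t})=\Theta(n^{3-2/s})$ for all fixed $2\le s\le t$. This is known for $s=2$. We show that for every odd $s\ge 3$ and every $t$ that is large enough in terms of $s$,
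$$\ex(n,K^{(3)}_{s,t})=\Omega\big(n^{3-\frac{2}{s}+\frac{1}{81s^3}}\big).$$
Thus the conjecture is false, and it already fails for $s=3$.

Our hypergraphs are preimages of sparse hypergraphs under a map built from random matrices and Behrend's spheres.
\end{abstract}

\section{Introduction}

An {\it $r$-graph} is a family of $r$-element sets, called {\it edges}, on a finite set of vertices. For an $r$-graph $\mathcal{F}$, the {\it Tur\'an number} $\ex(n,\mathcal{F})$ is the largest number of edges in an $r$-graph on $n$ vertices that is {\it $\mathcal{F}$-free}, that is, contains no copy of $\mathcal{F}$. Given pairwise disjoint sets $S,T_1,\ldots,T_t$ with $|S|=s$ and $|T_1|=\cdots=|T_t|=r-1$, put
$$K^{(r)}_{s,t}=\big\{\{u\}\cup T_j:u\in S,~1\le j\le t\big\}.$$
For $r=2$ this is the complete bipartite graph. This paper is about the exponent of $n$ in $\ex(n,K^{(3)}_{s,t})$, where $s,t$ are fixed and $n\to\infty$.

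The problem grew out of a question on unions of sets. Erd\H{o}s \cite{Erdos} asked how large an $r$-graph can be if it has no four distinct edges with $A\cup B=C\cup D$ and $A\cap B=C\cap D=\emptyset$. For $r=3$ such edges form exactly a copy of $K^{(3)}_{2,2}$. F\"uredi \cite{Furedi} proved that the answer has order $n^{r-1}$ (for a recent exact result on triples, see \cite{Zhang}). Mubayi and Verstra\"ete \cite{MV} then introduced $K^{(r)}_{s,t}$ and showed that
\begin{equation}\label{eq-MV}
\Omega(n^{3-\frac{2}{s}})=\ex(n,K^{(3)}_{s,t})=O(n^{3-\frac{1}{s}}),
\end{equation}
where the lower bound requires $t>(s-1)!$. They proposed that the lower bound gives the correct order.

\begin{conjecture}[Mubayi and Verstra\"ete \cite{MV}]\label{conj}
For all fixed integers $2\le s\le t$, we have $\ex(n,K^{(3)}_{s,t})=\Theta(n^{3-2/s})$.
\end{conjecture}

The case $s=2$ was proved in \cite{MV}, and the dependence on $t$ in that case was later sharpened in \cite{EJM} and determined in \cite{BGJS}. For $s\ge 3$, Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS} lowered the upper bound in \eqref{eq-MV} to
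\begin{equation}\label{eq-BGJS}
\ex(n,K^{(3)}_{s,t})=O(n^{3-\frac{1}{s-1}-\varepsilon_s})
\end{equation}
for some $\varepsilon_s>0$.

Xu, Zhang and Ge (Conjecture 5.1 of \cite{XZG}) extended Conjecture \ref{conj} to all uniformities, predicting the order $n^{r-2/s}$. For even $r\ge 4$ this was refuted in \cite{BGJS}, where the order was shown to be $n^{r-1/(s-1)}$ for large $t$. That construction arranges the $r$ vertex classes in pairs, and its exponent is unattainable when $r$ is odd and $s\ge 3$, by \eqref{eq-BGJS} and by a theorem of Ma and Yang \cite{MaYang} for $r\ge 5$. As far as we know, for triples the lower bound in \eqref{eq-MV} has not been improved, and Conjecture \ref{conj} has been open for every $s\ge 3$. We disprove it.

\begin{theorem}\label{thm-main}
For every odd integer $s\ge 3$ there is an integer $t_0(s)=s^{O(s)}$ such that for every fixed $t\ge t_0(s)$ and $n\to\infty$,
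$$\ex(n,K^{(3)}_{s,t})=\Omega\big(n^{3-\frac{2}{s}+\frac{1}{81s^3}}\big).$$
\end{theorem}

We have not tried to optimize the gain in the exponent, and a gap to \eqref{eq-BGJS} remains. The theorem does not cover small $t$ or even $s$. The parity of $s$ enters the proof at a single point, namely in \eqref{eq-weight} below. Since the conjectured order is correct for $s=2$, it is natural to ask whether it is correct for $s=4$, that is, whether $\ex(n,K^{(3)}_{4,t})=O(n^{5/2})$ for every fixed $t$.

Our proof resembles the approach of Shangguan and Tamo \cite{ST} to cancellative and union-free hypergraphs. They showed that each forbidden relation among unions violates one of a few local sparsity conditions, and then used a probabilistic construction that meets all of these conditions at once. We take two similar steps, but we impose the sparsity on a quotient of the hypergraph being built. The main work lies in designing this quotient. It relies on Behrend's observation \cite{Behrend} that a sphere contains no three collinear points, which also underlies the sparse hypergraphs of Ruzsa and Szemer\'edi \cite{RS} and of Alon and Shapira \cite{AS}. Random hypergraphs with correlated edges have been used before to improve on the alteration method, for instance for the Erd\H{o}s box problem \cite{CPZ}.

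Section \ref{sec-sparse} sets up the sparsity conditions, states three lemmas and derives Theorem \ref{thm-main} from them. The two short lemmas are proved in Section \ref{sec-short}, and the quotient is constructed in Section \ref{sec-quotient}.

{\it Notations.} We write $[m]=\{1,\ldots,m\}$ and identify a hypergraph with its set of edges. From Section \ref{sec-proof} on, and in Lemma \ref{lem-quotient}, the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $s$, and so does the meaning of ``$m$ is sufficiently large''.

\section{A construction from sparse hypergraphs}\label{sec-sparse}

The sparse hypergraphs used in \cite{ST} are those in which every $v$ vertices span at most $e-1$ edges. By a result of Brown, Erd\H{o}s and S\'os \cite{BES}, there are such $3$-graphs with $\Omega(n^{(3e-v)/(e-1)})$ edges. Since $K^{(3)}_{s,t}$ has $st$ edges and $s+2t$ vertices, this gives
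$$\ex(n,K^{(3)}_{s,t})=\Omega\big(n^{3-\frac{s+2t-3}{st-1}}\big).$$
For $s\ge 3$ this exponent tends to $3-2/s$ from below as $t$ grows. To pass $3-2/s$ we need a more flexible notion of sparsity.

Let $\cK$ be a hypergraph and let $\sW$ be a family of sets of edges of $\cK$. We call a subhypergraph $\cG\subseteq\cK$ {\it $(\sW,h)$-sparse} if at most $h$ members of $\sW$ are contained in $\cG$. The classical condition is the case where $h=e-1$ and, for every set of $v$ vertices, there is one family consisting of the single edges inside that set. The following lemma plays the role of Lemma 2.1 $(a)$ of \cite{ST}.

\begin{lemma}\label{lem-random}
Let $s,c\ge 1$ and $m\ge 4$ be integers, let $m^{-c}\le\rho\le 1$, and put $h=s(9c+3)^{s+1}$. Let $\cK$ be a hypergraph with at most $m^c$ edges, each carrying a nonnegative weight. Suppose that we are given at most $m^c$ families $\sW$, each consisting of nonempty sets of at most $s$ edges of $\cK$, and each satisfying
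\begin{itemize}
  \item[$(a)$] $\sum_{W\in\sW}\rho^{|W|}\le m^{-1/3}$;
  \item[$(b)$] every edge of $\cK$ lies in at most $m^{-1/3}/(s\rho)$ members of $\sW$.
\end{itemize}
Then some $\cG\subseteq\cK$ carries at least a $\rho/2$ fraction of the total weight and is $(\sW,h)$-sparse for all the given families.
\end{lemma}

Let $X,Y,Z$ be disjoint sets, which we call {\it parts}, and view $X\times Y\times Z$ as a complete $3$-partite $3$-graph. A {\it root} is a set $S$ of $s$ vertices lying in one part, and an {\it $S$-pair} consists of one vertex from each of the other two parts. Given a map $\varphi$ from $X\times Y\times Z$ to the edge set of a hypergraph $\cK$, define for every root $S$ and every $S$-pair $T$
$$\varphi_S(T)=\{\varphi(T\cup\{u\}):u\in S\}.$$
This set has at most $s$ elements. For $\cG\subseteq\cK$, the pair $T$ is joined to all vertices of $S$ in the $3$-graph $\varphi^{-1}(\cG)$ if and only if $\varphi_S(T)\subseteq\cG$.

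With parts of size $N$ there are $N^2$ different $S$-pairs, and this count is the source of the term $2/s$ in \eqref{eq-MV}. We will choose $\varphi$ so that $\varphi_S$ takes far fewer than $N^2$ values, whichever part contains $S$. Such a map must identify many triples, and the difficulty is to do so without creating too many small sets $\varphi_S(T)$.

\begin{lemma}\label{lem-quotient}
Let $s\ge 3$ and $d=4s+3$. Let $m$ be a sufficiently large integer, let $p$ be a prime with $m^{8s}\le p\le 2m^{8s}$, and put $N=mp^d$. Then there are parts $X,Y,Z$ of size $N$, a $3$-graph $\cK$ and a surjection $\varphi:X\times Y\times Z\to\cK$ with the following property. For every root $S$ there is a set $C_S$ of at most $3\binom{s}{3}$ vertices such that, with
$$\sW_S=\{\varphi_S(T):T\text{ is an $S$-pair and }T\cap C_S=\emptyset\},$$
we have:
\begin{itemize}
  \item[$(a)$] $|\sW_S|=O(N^2/m)$;
  \item[$(b)$] at most $Nm^{7d}$ members of $\sW_S$ have size less than $s$, and at most $m^{7d}$ have size less than $s/2$;
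  \item[$(c)$] every edge of $\cK$ lies in at most $m^{7d}$ members of $\sW_S$;
  \item[$(d)$] no three pairwise disjoint $S$-pairs have the same image under $\varphi_S$.
\end{itemize}
\end{lemma}

The third lemma converts sparsity into the absence of $K^{(3)}_{s,t}$.

\begin{lemma}\label{lem-free}
In the setting of Lemma \ref{lem-quotient}, suppose that $\cG\subseteq\cK$ is $(\sW_S,h)$-sparse for every root $S$. Then $\varphi^{-1}(\cG)$ is $K^{(3)}_{s,t}$-free for every $t>2h+3\binom{s}{3}$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
Put $d=4s+3$. Given a large $n$, let $m$ be the largest integer with $3\cdot 2^dm^{8sd+1}\le n$. By Bertrand's postulate there is a prime $p$ with $m^{8s}\le p\le 2m^{8s}$, and we apply Lemma \ref{lem-quotient}. Note that $3N\le n$, $N=\Theta(n)$ and $m=\Theta(n^{1/(8sd+1)})$.

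Give each edge $f\in\cK$ the weight $|\varphi^{-1}(f)|$, so that the total weight is $N^3$. Set
$$\rho=m^{\frac{1}{2s}}N^{-\frac{2}{s}}\quad\text{and}\quad c=10s^2d.$$
Let us check the assumptions of Lemma \ref{lem-random} for the families $\sW_S$. The number of roots, the number of edges of $\cK$ and $1/\rho$ are all at most $3N^s\le m^c$. Moreover, using $N\ge m^{8sd}$ for the second estimate,
\begin{equation}\label{eq-rho}
\rho^{s/2}=m^{1/4}/N\quad\text{and}\quad \rho^{1/2}\le m^{1/4-8d}.
\end{equation}
As $s$ is odd, a set of size at least $s/2$ has size at least $(s+1)/2$. Hence by Lemma \ref{lem-quotient} $(a)$, $(b)$ and \eqref{eq-rho},
\begin{equation}\label{eq-weight}
\begin{aligned}
\sum_{W\in\sW_S}\rho^{|W|}&\le O(N^2/m)\,\rho^s+Nm^{7d}\rho^{(s+1)/2}+m^{7d}\rho\\
&\le O(m^{-1/2})+m^{1/2-d}+m^{1/2-9d}\le m^{-1/3}.
\end{aligned}
\end{equation}
This is assumption $(a)$. Assumption $(b)$ follows from Lemma \ref{lem-quotient} $(c)$, because $s\rho m^{7d}\le sm^{1/2-9d}\le m^{-1/3}$.

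Let $\cG$ be the subhypergraph given by Lemma \ref{lem-random}, with $h=s(9c+3)^{s+1}$, and let $\cH=\varphi^{-1}(\cG)$. By Lemma \ref{lem-free}, $\cH$ is $K^{(3)}_{s,t}$-free for all $t\ge t_0(s):=2h+3\binom{s}{3}+1=s^{O(s)}$. It has at most $n$ vertices, and its number of edges equals the weight of $\cG$. Therefore
$$|\cH|\ge\frac{\rho N^3}{2}=\frac12 N^{3-\frac{2}{s}}m^{\frac{1}{2s}}=\Omega\big(n^{3-\frac{2}{s}+\frac{1}{2s(8sd+1)}}\big).$$
To finish, observe that $2s(8sd+1)=64s^3+48s^2+2s\le 81s^3$ for $s\ge 3$.
\end{proof}

\section{Proofs of Lemmas \ref{lem-random} and \ref{lem-free}}\label{sec-short}

\subsection{Proof of Lemma \ref{lem-random}}

We use the disjointness argument of Erd\H{o}s and Tetali \cite{ET}. Put $k=9c+3$, and form $\cG$ by keeping each edge of $\cK$ independently with probability $\rho$. For a given family $\sW$ and an edge $f\in\cK$, let $U(\sW,f)$ be the union of the members of $\sW$ that contain $f$. Call $\cG$ {\it good} if for every given $\sW$,
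\begin{itemize}
  \item[(i)] $\cG$ does not contain $k$ pairwise disjoint members of $\sW$;
  \item[(ii)] $|\cG\cap U(\sW,f)|<k$ for every $f\in\cK$.
\end{itemize}

Pairwise disjoint sets of edges are kept independently. So by $(a)$, for a fixed $\sW$ condition (i) fails with probability at most $(\sum_{W\in\sW}\rho^{|W|})^k\le m^{-k/3}$. By $(b)$ we have $\rho|U(\sW,f)|\le m^{-1/3}$, so for fixed $\sW$ and $f$ condition (ii) also fails with probability at most $m^{-k/3}$. The probability that $\cG$ is not good is therefore at most
$$(m^c+m^{2c})m^{-3c-1}\le 2m^{-c-1}\le\rho/2.$$
Let $\omega$ be the total weight of $\cK$. The expected weight of $\cG$ is $\rho\omega$, and the outcomes that are not good contribute at most $\rho\omega/2$ to this expectation. Thus some good $\cG$ has weight at least $\rho\omega/2$.

It remains to see that a good $\cG$ is $(\sW,h)$-sparse. Take a maximal collection of pairwise disjoint members of $\sW$ contained in $\cG$. By (i), their union has fewer than $sk$ edges. By maximality, every $W\in\sW$ with $W\subseteq\cG$ contains one of these edges, say $f$, and then $W\subseteq\cG\cap U(\sW,f)$. By (ii), the latter set has at most $k^s$ nonempty subsets of size at most $s$. Hence $\cG$ contains at most $sk^{s+1}=h$ members of $\sW$. \qed

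\subsection{Proof of Lemma \ref{lem-free}}

Suppose that $S,T_1,\ldots,T_t$ form a copy of $K^{(3)}_{s,t}$ in $\varphi^{-1}(\cG)$. Every vertex of $S$ lies in the part missed by $T_1$, so $S$ is a root and $T_1,\ldots,T_t$ are pairwise disjoint $S$-pairs. At most $3\binom{s}{3}$ of them meet $C_S$. For each of the others, $\varphi_S(T_j)$ is a member of $\sW_S$ contained in $\cG$. There are at most $h$ such members, and by Lemma \ref{lem-quotient} $(d)$ each is the image of at most two of the pairs. It follows that $t\le 2h+3\binom{s}{3}$. \qed

\section{Proof of Lemma \ref{lem-quotient}}\label{sec-quotient}

Throughout this section $s,d,m,p,N$ are as in Lemma \ref{lem-quotient}, and $V=\F_p^d$. For $u\in V$, let $\|u\|$ be the least integer $R\ge 0$ such that every coordinate of $u$ is congruent modulo $p$ to an integer in $[-R,R]$. Then $\|u+u'\|\le\|u\|+\|u'\|$, and $\|ju\|\le|j|\,\|u\|$ for every integer $j$.

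\subsection{Spheres and matrices}

Let $\ell\in\{m,m^2\}$. Represent the coordinates of $u\in V$ by integers $0\le u_i<p$, and write $u_i=\ell q_i+r_i$ with $0\le r_i<\ell$. An {\it $\ell$-box} is the set of all vectors with a given $(q_1,\ldots,q_d)$. The {\it $\ell$-label} of $u$ is
$$\lambda_\ell(u)=(q_1,\ldots,q_d,\,r_1^2+\cdots+r_d^2).$$
Thus the labels cut every box into Behrend spheres.

\begin{fact}\label{fact-label}
For $\ell\in\{m,m^2\}$ the following statements hold.
\begin{itemize}
  \item[$(a)$] There are $O((p/\ell)^d)$ $\ell$-boxes. Each contains at most $\ell^d$ vectors, and these receive $O(\ell^2)$ different $\ell$-labels. Any two vectors $u,u'$ in one $\ell$-box satisfy $\|u-u'\|<\ell$.
  \item[$(b)$] For every $u_0\in V$, the vectors $u$ with $\|u-u_0\|\le\ell$ receive $O(\ell^2)$ different $\ell$-labels.
  \item[$(c)$] If $u,u',u''$ are distinct and have the same $\ell$-label, then $u'-u$ and $u''-u$ are linearly independent over $\F_p$.
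\end{itemize}
\end{fact}

\begin{proof}
Part $(a)$ is immediate from the definitions. The vectors in $(b)$ lie in at most $4^d$ boxes, so $(b)$ follows from $(a)$. For $(c)$, let $r,r',r''\in\{0,\ldots,\ell-1\}^d$ be the three vectors of remainders. If $u'-u$ and $u''-u$ are dependent, then $p$ divides every $2\times 2$ minor of the integer matrix with rows $r'-r$ and $r''-r$. These minors have absolute value less than $2\ell^2<p$, so they vanish. Then $r,r',r''$ are three distinct collinear points on a sphere in $\mathbb{R}^d$, which is impossible.
\end{proof}

Let $X$ be a set of size $N$. We assign to every $x\in X$ an invertible $d\times d$ matrix $M_x$ over $\F_p$, and we say that $u\in V$ is {\it short for $x$} if $\|M_xu\|\le 2m^3$.

\begin{lemma}\label{lem-matrices}
The matrices $M_x$ can be chosen so that
\begin{itemize}
  \item[$(a)$] every nonzero vector is short for at most $m^{4d}$ elements of $X$;
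  \item[$(b)$] for any two linearly independent vectors, there are at most two elements of $X$ for which both are short.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the matrices independently and uniformly from $\mathrm{GL}_d(\F_p)$. There are $\Lambda=(4m^3+1)^d=O(m^{3d})$ vectors $u$ with $\|u\|\le 2m^3$.

For a fixed $u\ne 0$, the vector $M_xu$ is uniform among the nonzero vectors, so $u$ is short for $x$ with probability at most $2\Lambda/p^d$. Write $K=m^{4d}$. The probability that $(a)$ fails is at most
$$p^d\binom{N}{K}\Big(\frac{2\Lambda}{p^d}\Big)^K\le p^d\Big(\frac{6m\Lambda}{K}\Big)^K\le p^d2^{-K}=o(1).$$
For fixed linearly independent $u,u'$, the pair $(M_xu,M_xu')$ is uniform among the $(p^d-1)(p^d-p)$ independent pairs. So both vectors are short for $x$ with probability at most $2\Lambda^2/p^{2d}$. Since $s\ge 3$, the probability that $(b)$ fails is at most
$$p^{2d}N^3\Big(\frac{2\Lambda^2}{p^{2d}}\Big)^3=\frac{8m^3\Lambda^6}{p^d}=O(m^{18d+3-8sd})=o(1).$$
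Hence both properties hold with positive probability.
\end{proof}

Fix such matrices. We will use the following consequence in all three cases below.

\begin{fact}\label{fact-three}
Let $\ell\in\{m,m^2\}$ and let $u_1,u_2,u_3\in V$ be distinct. There are at most two $x\in X$ with the property that, for some $u\in V$, the three vectors $M_x(u_i+u)$, $1\le i\le 3$, have the same $\ell$-label.
\end{fact}

\begin{proof}
If there is such an $x$, then $u_2-u_1$ and $u_3-u_1$ are linearly independent by Fact \ref{fact-label} $(c)$. By Fact \ref{fact-label} $(a)$, both are short for every such $x$. Now apply Lemma \ref{lem-matrices} $(b)$.
\end{proof}

\subsection{The map $\varphi$}

Let $Y$ and $Z$ be two copies of $[m]\times V$, disjoint from each other and from $X$. We regard the elements of $[m]$ also as distinct nonzero elements of $\F_p$. Fix a nonzero vector $\mathbf{e}\in V$. For $y=(a,v)\in Y$ and $z=(b,w)\in Z$ put
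\begin{equation}\label{eq-g}
g(y,z)=w-bv-ab^2\mathbf{e},
\end{equation}
and for $x\in X$ define
\begin{equation}\label{eq-phi}
\varphi(x,y,z)=\Big(x,~\big(a,\lambda_m(M_xv)\big),~\lambda_{m^2}\big(M_x\,g(y,z)\big)\Big).
\end{equation}
Let $\cK$ be the image of $\varphi$, viewed as a $3$-partite $3$-graph. We verify the conclusions of Lemma \ref{lem-quotient} separately for the roots in each part.

\begin{claim}\label{claim-X}
Statements $(a)$--$(d)$ of Lemma \ref{lem-quotient} hold for every root $S\subseteq X$, with $C_S=\emptyset$.
\end{claim}

\begin{proof}
Write an $S$-pair as $T=\{y,z\}$ with $y=(a,v)$ and $z=(b,w)$.

$(a)$ The set $\varphi_S(T)$ depends only on $y$ and $g(y,z)$, so $|\sW_S|\le Np^d=N^2/m$.

$(b)$ The first entry in \eqref{eq-phi} is $x$, so every member of $\sW_S$ has size exactly $s$.

$(c)$ If $\varphi_S(T)$ contains a given edge of $\cK$, then that edge specifies $a$, an element $x\in S$, the $m$-box of $M_xv$ and the $m^2$-box of $M_xg(y,z)$. The pair $T$ is determined by $a,v,b$ and $g(y,z)$, so there are at most $m^d\cdot m\cdot m^{2d}\le m^{7d}$ choices for it.

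$(d)$ Three pairwise disjoint $S$-pairs with the same image would contain distinct vertices $(a,v_1)$, $(a,v_2)$, $(a,v_3)$ of $Y$ such that $M_xv_1,M_xv_2,M_xv_3$ have the same $m$-label for every $x\in S$. Since $|S|\ge 3$, this contradicts Fact \ref{fact-three}.
\end{proof}

For a root $S$ in $Y$ or in $Z$, the set $\varphi_S(T)$ determines the vertex of $T$ that lies in $X$. Thus $(d)$ holds for these roots, and only $(a)$--$(c)$ need to be checked. Note also that if $|\varphi_S(T)|<s/2$, then by the pigeonhole principle three vertices $u\in S$ give the same edge $\varphi(T\cup\{u\})$.

\begin{claim}\label{claim-Y}
For every root $S\subseteq Y$ there is a set $C_S$ of at most $2\binom{s}{3}$ vertices for which statements $(a)$--$(c)$ of Lemma \ref{lem-quotient} hold.
\end{claim}

\begin{proof}
Let $S=\{y_1,\ldots,y_s\}$ with $y_i=(a_i,v_i)$. Let $C_S$ consist of those $x\in X$ for which three different indices $i$ give the same value of $(a_i,\lambda_m(M_xv_i))$. Distinct vertices of $Y$ with equal first entries have distinct second entries, so Fact \ref{fact-three} gives $|C_S|\le 2\binom{s}{3}$. Write an $S$-pair as $T=\{x,z\}$ with $z=(b,w)$, and put $g_i=g(y_i,z)$.

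$(a)$ There are $N\cdot m\cdot O((p/m^2)^d)=O(N^2m^{-2d})$ ways to choose $x$, $b$ and the $m^2$-box of $M_xw$. Once they are chosen, \eqref{eq-g} determines each $M_xg_i$ up to an error $u$ with $\|u\|<m^2$. By Fact \ref{fact-label} $(b)$, there are then $O(m^4)$ possibilities for its $m^2$-label. These $s$ labels and $x$ determine $\varphi_S(T)$, so
$$|\sW_S|=O(N^2m^{4s-2d})=O(N^2/m).$$

$(b)$ Suppose that $\varphi(x,y_i,z)=\varphi(x,y_j,z)$ with $i\ne j$. Then $a_i=a_j$, and the nonzero vector $v_i-v_j$ is short for $x$. By Lemma \ref{lem-matrices} $(a)$, at most $\binom{s}{2}m^{4d}N\le Nm^{7d}$ pairs $T$ satisfy $|\varphi_S(T)|<s$. If $|\varphi_S(T)|<s/2$, then $x\in C_S$, so $\sW_S$ has no member of size less than $s/2$.

$(c)$ An edge of $\varphi_S(T)$ specifies $x$ and, for some $i\in[s]$, the $m^2$-box of $M_xg_i$. As $i$, $b$ and $g_i$ determine $z$, a given edge lies in $\varphi_S(T)$ for at most $s\cdot m\cdot m^{2d}\le m^{7d}$ pairs $T$.
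\end{proof}

\begin{claim}\label{claim-Z}
For every root $S\subseteq Z$ there is a set $C_S$ of at most $3\binom{s}{3}$ vertices for which statements $(a)$--$(c)$ of Lemma \ref{lem-quotient} hold.
\end{claim}

\begin{proof}
Let $S=\{z_1,\ldots,z_s\}$ with $z_i=(b_i,w_i)$. Write an $S$-pair as $T=\{x,y\}$ with $y=(a,v)$, and put $g_i=g(y,z_i)$. By \eqref{eq-g},
\begin{equation}\label{eq-diff}
g_i-g_j=(w_i-w_j)-(b_i-b_j)v-a(b_i^2-b_j^2)\mathbf{e}.
\end{equation}
In particular,
\begin{equation}\label{eq-same}
\text{if $i\ne j$ and $b_i=b_j$, then $g_i-g_j=w_i-w_j\ne 0$.}
\end{equation}
Two vertices $z_i,z_j$ give the same edge of $\varphi_S(T)$ exactly when $M_xg_i$ and $M_xg_j$ have the same $m^2$-label.

For every three indices $i<j<k$ we put into $C_S$
\begin{itemize}
  \item[(i)] every $y\in Y$ with $g(y,z_i)=g(y,z_j)=g(y,z_k)$;
  \item[(ii)] if $b_i=b_j=b_k$, every $x\in X$ such that $M_xg_i,M_xg_j,M_xg_k$ have the same $m^2$-label for some $y\in Y$.
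\end{itemize}
Rule (i) adds at most one vertex. Indeed, if $y=(a,v)$ is added and $g$ is the common value, then $b_i,b_j,b_k$ are distinct by \eqref{eq-same}. The vector-valued quadratic polynomial $b\mapsto g+bv+b^2a\mathbf{e}$ takes the values $w_i,w_j,w_k$ at these three points. This determines its coefficients, and hence $y$. Rule (ii) adds at most two vertices, by \eqref{eq-same} and Fact \ref{fact-three} applied to $w_i,w_j,w_k$. Therefore $|C_S|\le 3\binom{s}{3}$.

$(a)$ There are $N\cdot m\cdot O((p/m)^dm^2)=O(N^2m^{2-d})$ ways to choose $x$, $a$ and $\lambda_m(M_xv)$. Once they are chosen, $M_xv$ is known up to an error $u$ with $\|u\|<m$. By \eqref{eq-g}, $M_xg_i$ is then known up to the error $-b_iu$, and $\|b_iu\|\le m^2$. By Fact \ref{fact-label} $(b)$, there are $O(m^4)$ possibilities for the $m^2$-label of $M_xg_i$. Since $d=4s+3$, we get
$$|\sW_S|=O(N^2m^{2-d+4s})=O(N^2/m).$$

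$(b)$ Fix $i\ne j$, and let us count the pairs $T$ for which $M_xg_i$ and $M_xg_j$ have the same $m^2$-label. Each such pair satisfies
\begin{equation}\label{eq-close}
\|M_x(g_i-g_j)\|<m^2.
\end{equation}
If $b_i=b_j$, then by \eqref{eq-same} the nonzero vector $w_i-w_j$ is short for $x$, and Lemma \ref{lem-matrices} $(a)$ leaves at most $m^{4d}N$ pairs. If $b_i\ne b_j$, then by \eqref{eq-diff} the map $v\mapsto M_x(g_i-g_j)$ is a bijection of $V$ for fixed $x$ and $a$. Hence
\begin{equation}\label{eq-v}
\text{if $b_i\ne b_j$, then for given $x$ and $a$ at most $(2m^2)^d$ vectors $v$ satisfy \eqref{eq-close},}
\end{equation}
and there are at most $Nm(2m^2)^d$ pairs. Summing over $i,j$, the number of pairs $T$ with $|\varphi_S(T)|<s$ is $O(Nm^{4d})$, which is at most $Nm^{7d}$.

Now suppose that $T\cap C_S=\emptyset$ and $|\varphi_S(T)|<s/2$. Then three of the vectors $M_xg_i$ have the same $m^2$-label. We fix their indices, and rename them $1,2,3$. Since $x\notin C_S$, the numbers $b_1,b_2,b_3$ are not all equal, so we may assume that $b_3\notin\{b_1,b_2\}$. Consider the vector
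$$u^*=(b_3-b_1)(g_2-g_1)-(b_2-b_1)(g_3-g_1).$$
By \eqref{eq-diff}, the terms containing $v$ cancel, so $u^*$ depends only on $a$ and $z_1,z_2,z_3$. By \eqref{eq-close} we have $\|M_xu^*\|\le 2m^3$, so $u^*$ is short for $x$.

We next show that $u^*\ne 0$. If $b_1=b_2$, then $u^*=(b_3-b_1)(w_2-w_1)\ne 0$ by \eqref{eq-same}. Otherwise $b_1,b_2,b_3$ are distinct, and $u^*=0$ would give
$$g_2-g_1=\gamma(g_3-g_1),\quad\text{where }\gamma=\frac{b_2-b_1}{b_3-b_1}\in\F_p\setminus\{0,1\}.$$
Then $g_1,g_2,g_3$ would be either all equal, or distinct and collinear. The first option is excluded because $y\notin C_S$. The second is excluded by Fact \ref{fact-label} $(c)$, applied to $M_xg_1,M_xg_2,M_xg_3$.

We can now count these pairs $T$. There are $\binom{s}{3}$ choices for the indices and $m$ choices for $a$. They determine the nonzero vector $u^*$, so Lemma \ref{lem-matrices} $(a)$ leaves at most $m^{4d}$ choices for $x$. Since $b_3\ne b_1$, \eqref{eq-v} then leaves at most $(2m^2)^d$ choices for $v$. The total is $O(m^{6d+1})$, which is at most $m^{7d}$.

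$(c)$ An edge of $\varphi_S(T)$ specifies $x$, $a$ and the $m$-box of $M_xv$. So a given edge lies in $\varphi_S(T)$ for at most $m^d$ pairs $T$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem-quotient}}]
The parts $X,Y,Z$ have size $N$, and $\varphi$ maps onto $\cK$. Roots in $X$ are handled by Claim \ref{claim-X}. For roots in $Y$ and in $Z$, statements $(a)$--$(c)$ are given by Claims \ref{claim-Y} and \ref{claim-Z}, and statement $(d)$ was verified just before Claim \ref{claim-Y}.
\end{proof}

\end{document}
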